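\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\sh}[1]{\mathscr{#1}}
\newcommand{\OO}{\sh{O}}
\newcommand{\HH}{\sh{H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Divisibility by symbols]
{Divisibility by symbols over function fields of non-archimedean surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve or a surface over a complete
non-archimedean field $k$, and let $l$ be a prime invertible in $k$.
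We show that a mod $l$ Galois cohomology class of $K$ of degree greater
than $r$ is a multiple of a given symbol of degree $r\geq2$ as soon as it
is one over every completion of $K$. The residue field of $k$ is
arbitrary. If $k$ is discretely valued and $l$ is not its residue
characteristic, the discrete valuations of $K$ suffice. In degree three
this extends a theorem of Parimala and Suresh from $p$-adic curves to
surfaces over all such fields. The degree three statement fails for
threefolds, and it fails if the symbol is replaced by an arbitrary class.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $l$. For a field $E$ of characteristic other than $l$, write
$H^n(E)=H^n(E,\mu_l^{\otimes n})$. A class $\zeta\in H^{r+s}(E)$ is
{\it divisible} by $\alpha\in H^r(E)$ if $\zeta=\alpha\cdot\beta$ for some
$\beta\in H^s(E)$. Over a global field, the Albert--Brauer--Hasse--Noether
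theorem shows that a class of degree two is divisible by a class $(a)$ of
degree one as soon as it is so over every completion. Which fields of
higher dimension have a similar property?

Parimala and Suresh (\cite{PS}, Theorem 1.1) proved such a principle, with
respect to discrete valuations, for $\zeta\in H^3(K)$ and a symbol
$\alpha\in H^2(K)$. There $K$ is the function field of a $p$-adic curve or
of a surface over a finite field of characteristic $p$, and $l\neq p$.
For surfaces over finite fields, Pirutka (\cite{Pi}) removed the assumption
that $\alpha$ is a symbol. For related results over number fields see
(\cite{Su}). The result closest to ours is due to Gosavi (\cite{Go}). He
proved the principle for curves over any complete discretely valued field
of residue characteristic other than $l$, and, when $l=2$ and $s=1$, for
symbols of any degree. He also allows composite coefficients and, over
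local fields, arbitrary Brauer classes.

All these results concern function fields of two-dimensional schemes.
Here we treat surfaces over complete fields, in all degrees and without any
condition on the residue characteristic. Let $k$ be complete for a
nontrivial non-archimedean absolute value, with valuation ring $k^\circ$.
For an extension $K$ of $k$, let $\Omega_K$ be the set of rank one
valuations $\nu$ of $K$ whose ring contains $k^\circ$, and let $K_\nu$ be
the completion at $\nu$. Valuations trivial on $k$ are included.

\begin{theorem}\label{int-main}
Let $k$ be as above, of characteristic other than $l$, and let $K$ be the
function field of a curve or a surface over $k$. Let $r\geq2$ and $s\geq1$,
let $\alpha\in H^r(K)$ be a symbol and let $\zeta\in H^{r+s}(K)$. If
$\zeta$ is divisible by $\alpha$ over $K_\nu$ for all $\nu\in\Omega_K$,
then $\zeta$ is divisible by $\alpha$ over $K$.
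\end{theorem}

\begin{theorem}\label{int-discrete}
In the situation of (\ref{int-main}), assume that $k$ is discretely valued
and that its residue characteristic is not $l$. If $\zeta$ is divisible by
$\alpha$ over $K_\nu$ for all discrete valuations $\nu$ of $K$, then it is
divisible by $\alpha$ over $K$.
\end{theorem}

For a $p$-adic curve and $(r,s)=(2,1)$, this is the $p$-adic case of the
theorem of Parimala and Suresh. We add nothing to their case of a finite
base field. Note that the function field of a $p$-adic surface has
cohomological dimension four, so $H^3$ is no longer its top cohomology
group.

In degree three the range of dimensions is the best possible: both theorems
fail for a $p$-adic threefold (\ref{threefold}). They also fail, already
for curves, if $\alpha$ is not a symbol (\ref{nonsymbol}). In higher degrees
we leave the following open.

\begin{question}
Does (\ref{int-main}) hold for varieties of dimension $d\geq3$ when
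$r+s>d$?
\end{question}

The proof for a surface runs as follows. Write $K=F(C)$, where $F$ is the
function field of a curve over $k$. The local solutions $\beta$ form a
torsor on the Berkovich curve of $F$, under the annihilator of $\alpha$.
For $s\geq2$ this torsor is trivial, because local sections of the
annihilator can be cut off. For $s=1$ the divisor of a function prevents
this. We then normalize the divisors of the local solutions, and glue the
solutions only approximately, on the set $\Sigma$ of valuations where
$\alpha$ does not vanish. The non-vanishing of $\alpha$ provides partitions
of unity on $\Sigma$, which turn the glued object into a rational function.

Reducing the problem to the annihilator of $\alpha$ is Gosavi's idea. His
argument rests on the Mayer--Vietoris sequence of Harbater, Hartmann and
Krashen (\cite{HHK}), of which (\ref{descent}) is a sheaf version. Patching
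on Berkovich curves is due to Mehmeti (\cite{Meh}). Section 5 is modelled
on the Stone--Weierstrass theorem for real holomorphy rings, and is close
in spirit to the approximation theorems of Anscombe, Dittmann and Fehm
(\cite{ADF}).

\section{Some Preliminaries}

The ring $H^*(E)$ is generated by $H^1(E)=E^*/E^{*l}$ (\cite{V}). An
extension of $E$ {\it splits} $\alpha$ if $\alpha$ vanishes over it. By the
projection formula, divisibility can be tested over a finite extension of
degree prime to $l$. The ring $H^*$ is unchanged by purely inseparable
extensions, and by completing a henselian field of rank one.

Let $E$ be henselian, with value group $\Gamma$ and residue field
$\overline E$ of characteristic other than $l$. If the values of
$t_1,\dots,t_c$ form a basis of $\Gamma/l\Gamma$, then
\begin{equation}\label{hens}
H^*(E)=\bigoplus_{i_1<\dots<i_m}H^*(\overline E)\cdot(t_{i_1})\cdots(t_{i_m}).
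\end{equation}
For a discrete valuation with parameter $t$, the class
$\xi_0+\xi_1\cdot(t)$ has {\it residue} $\xi_1$ and {\it specialization}
$\xi_0$. The residue map is denoted by $\partial$. Specialization is a ring
homomorphism.

\begin{theorem}\label{norms}
Let $E$ contain $\mu_l$, and let $\alpha\in H^r(E)$ be a symbol, $r\geq2$.

\noindent
a) If $\alpha\cdot\beta=0$, then $\beta$ is a sum of corestrictions from
finite separable extensions which split $\alpha$.

\noindent
b) If $\alpha\neq0$ and $\alpha\cdot(n)=0$, then there are finite separable
extensions $E\subset E_1\subset L$ such that $[E_1:E]$ is prime to $l$,
$L/E_1$ is cyclic of degree $l$, $L$ splits $\alpha$, and
$n\in N_{L/E_1}(L^*)$.
\end{theorem}

\begin{proof}
We may assume $\alpha\neq0$. In characteristic zero both statements are
known. Let $X$ be a norm variety of $\alpha$. The residue fields of its
closed points split $\alpha$, and corestrictions from them generate the
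annihilator of $\alpha$ (\cite{WZ}, Theorem 0.1(b); see also \cite{MS}, and
\cite{OVV} for $l=2$). This is a). Over the fixed field of a pro-$l$ Sylow
subgroup of the absolute Galois group, Rost's norm principle says that any
product of norms from closed points of $X$ is a norm from one point of
degree $l$ (\cite{SJ}, Theorem 1.21; \cite{HW}, Theorem 0.7(3)). The
residue field of that point is a cyclic extension, and $l^{\rm th}$ powers
are norms from it. Descending to a finite level gives b).

In positive characteristic, realize $E$ as the residue field of a complete
discretely valued field $\tilde E$ of characteristic zero, with parameter
$t$, and lift the data by (\ref{hens}). For a), write $\beta$ as a sum of
corestrictions over $\tilde E$, multiply by $(t)$ and take residues. For
b), take $\tilde E\subset\tilde E_1\subset\tilde L$ as in the statement.
The residue field of $\tilde L$ splits $\alpha$, and that of $\tilde E_1$
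does not. So $\tilde L/\tilde E_1$ is unramified, and we pass to residue
fields. In both cases the extensions obtained may be replaced by their
maximal separable subextensions.
\end{proof}

In the next two lemmas $E$ is a perfect field containing $\mu_l$, henselian
for a valuation of rank one, and $C$ is a smooth projective geometrically
integral curve over $E$.

\begin{lemma}\label{completion}
Let $\alpha,\zeta\in H^*(E(C))$, and let $\hat E$ be the completion of $E$.
If $\zeta$ is divisible by $\alpha$ over $\hat E(C)$, then it is so over
$E(C)$.
\end{lemma}

\begin{proof}
It is divisible over $E(Y)(C)$ for a smooth $E$-variety $Y$ with
$E(Y)\subset\hat E$. As $Y$ has an $\hat E$-point and $E$ is henselian, $Y$
has an $E$-point. Specialize successively along a regular system of
parameters at this point.
\end{proof}

The next lemma is a rigidity argument in the manner of Suslin.

\begin{lemma}\label{rigidity}
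Let $g,h\in E(C)^*$. For all sufficiently small $t\in E$, the class
$(1+tg)\cdot(h)$ is a sum of classes
$\cores_{E'(C)/E(C)}((e)\cdot(u))$ with $E'/E$ finite, $e\in E'^*$ and
$u\in E'(C)^*$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the henselization of $E[T]$ at $T=0$, let $D$ be its field
of fractions, and put $\eta=(1+Tg)\cdot(h)\in H^2(D(C))$. Then $\eta$
vanishes in the completion $E(C)((T))$.

Let $P$ be a closed point of $C_D$ at which $\eta$ has a nonzero residue
$(e)$. Let $D'$ be its residue field and $\Lambda'$ the valuation ring of
$D'$. Since $E$ is perfect, $\Lambda'$ contains its own residue field. View
$P$ as a $\Lambda'$-point of $C$, and let $P_0$ be the constant point with
the same reduction. On the Jacobian of $C$, the kernel of reduction is
$l$-divisible by Hensel's lemma. So $\OO(P-P_0)$ is the $l^{\rm th}$ power
of a line bundle on $C_{\Lambda'}$ which is trivial on the special fibre.
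This gives $u\in D'(C)^*$ with $\dv(u)\equiv P-P_0$ modulo $l$, whose
restriction to the special fibre is a nonzero constant times an
$l^{\rm th}$ power. Rescaling $u$, we make the constant $1$.

Subtract $\cores_{D'(C)/D(C)}((e)\cdot(u))$ from $\eta$, for each such $P$.
The difference $\eta'$ still vanishes in $E(C)((T))$, and it is unramified
on $U_D$ for some dense open $U\subset C$. So it comes from
$$H^2_{\text{\'et}}(U_D,\Z/l)=H^2_{\text{\'et}}(U,\Z/l)\oplus
H^1_{\text{\'et}}(U,\Z/l)\cdot(T).$$
This decomposition follows from the localization sequence, since
$U_\Lambda$ and $U$ have the same cohomology by smooth base change. Thus
$\eta'=\eta_0+\eta_1\cdot(T)$ with $\eta_i\in H^*(E(C))$, and (\ref{hens})
for $E(C)((T))$ gives $\eta'=0$.

The resulting expression for $\eta$ is defined over the function field of
an \'etale neighbourhood $Y$ of $0\in\mathbb A^1_E$ with a rational point
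above $0$. It specializes to an expression of the required form at all but
finitely many points of $Y(E)$. As $E$ is henselian, the image of $Y(E)$ in
$E$ is a neighbourhood of $0$.
\end{proof}

\section{Divisors on Curves}

Throughout this section:

\noindent$\bullet$ $E$ is an infinite perfect field containing $\mu_l$.

\noindent$\bullet$ $C$ is a smooth projective geometrically integral curve
over $E$.

\noindent$\bullet$ $\alpha=(a_1)\cdots(a_r)\in H^r(E(C))$, with $r\geq2$.

\noindent$\bullet$ A closed point $c\in C$ is {\it good} if $l$ divides
every $v_c(a_i)$. Then $\alpha$ is unramified at $c$, with specialization
$\alpha(c)$.

\noindent$\bullet$ A closed point $c$ is {\it split} if the completion
$E(C)_c$ splits $\alpha$. A divisor on $C$, or on a finite cover of $C$, is
{\it split} if its support lies over split points.

\begin{lemma}\label{moving}
Let $L/E(C)$ be a finite separable extension splitting $\alpha$, and let
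$C'$ be the normalization of $C$ in $L$.

\noindent
a) If $u$ generates $L$ over $E(C)$, then the divisor of zeros of
$u-\lambda$ is split for all but finitely many $\lambda\in E$.

\noindent
b) Every divisor on $C'$ is linearly equivalent to a split divisor.
\end{lemma}

\begin{proof}
For all but finitely many $c\in C$, the minimal polynomial of $u$ is
integral at $c$ with separable reduction. If $u-\lambda$ has a zero above
such a point, then $L$ embeds in $E(C)_c$ by Hensel's lemma, so $c$ is
split. Above the remaining points $u$ takes finitely many values. This
proves a).

For b), it is enough to treat a very ample effective divisor $H$. There are
finitely many fields between $E(C)$ and $L$, and $H^0(C',\OO(H))$ generates
$L$. So a general $u$ in this space generates $L$ over $E(C)$ and has polar
divisor $H$. Now apply a).
\end{proof}

\begin{lemma}\label{normalize}
Let $f\in E(C)^*$, and let $\Delta=\sum m_c\,c$ be a divisor such that
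$\partial_c(\alpha\cdot(f))=m_c\,\alpha(c)$ at every good point. Then there
is $f'\in E(C)^*$ such that $\alpha\cdot(f')=\alpha\cdot(f)$ and
$\dv(f')-\Delta$ is split.
\end{lemma}

\begin{proof}
Let $c$ be a non-split point with coefficient $m\neq0$ in $\dv(f)-\Delta$.
If $c$ is good, then $m\,\alpha(c)=0$ and $\alpha(c)\neq0$, so $l$ divides
$m$; put $i=1$. Otherwise choose $i$ with $v_c(a_i)$ prime to $l$. In both
cases $mc$ is the direct image of a divisor $Z$ on the curve of
$L=E(C)(\sqrt[l]{a_i})$. By (\ref{moving}) there is $y\in L^*$ with
$\dv(y)-Z$ split. Dividing $f$ by the norm of $y$ removes $c$ from
$\dv(f)-\Delta$. It changes neither $\alpha\cdot(f)$ nor the coefficients
of the other non-split points.
\end{proof}

\begin{lemma}\label{generators}
The group of all $n\in E(C)^*$ such that $\alpha\cdot(n)=0$ and $\dv(n)$ is
split is generated by the norms $N_{L/E(C)}(y)$, where $L=E(C)(y)$ is a
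finite separable extension splitting $\alpha$ and $\dv(y)$ is split.
\end{lemma}

\begin{proof}
These norms lie in the group. We first write a given $n$ in terms of such
norms without asking that $y$ generate $L$. If $\alpha=0$, take $L=E(C)$.
Otherwise $n=N_{L/E_1}(y_0)$ with $E(C)\subset E_1\subset L$ as in
(\ref{norms}, b). Let $\sigma$ generate the Galois group of $L/E_1$, and
let $Z$ be the part of $\dv(y_0)$ lying over the non-split points of $C$.
The direct image of $Z$ on the curve of $E_1$ is zero, so
$Z=\sigma Z_1-Z_1$ for a divisor $Z_1$. Choose $z\in L^*$ with $\dv(z)-Z_1$
split. Then $y=y_0z/\sigma(z)$ has split divisor, and its norm to $E(C)$ is
$n^{[E_1:E(C)]}$. Also $n^l$ is the norm of $n$ from
$E(C)(\sqrt[l]{a_1})$. The two exponents are coprime, which gives the
claim.

Now let $y\in L^*$ have split divisor. Take a non-constant generator $u$ of
$L$. For general $\lambda,\lambda'\in E$, the generator
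$y_1=(u-\lambda)/(u-\lambda')$ has split divisor, and so does $y_1-\mu$ for
all but finitely many $\mu\in E$. A subfield containing $E(C)$ and
$y(y_1-\mu)$ for two values of $\mu$ is $L$. Hence, for general $\mu$, the
element $y$ is the quotient of the generators $y(y_1-\mu)$ and $y_1-\mu$,
both with split divisor.
\end{proof}

\section{Sheaves on analytic curves}

In Sections 4 and 5, $k$ is as in (\ref{int-main}) and contains $\mu_l$.
A {\it function field} is a purely inseparable extension, possibly
infinite, of a finitely generated extension of $k$.

Let $K$ be a function field of transcendence degree $d$. A point $x$ of
$V_K$ consists of a valuation $v_x$ of $K$ trivial on $k$, of any rank
$\geq0$, and an absolute value on its residue field extending that of $k$.
For $f\in K$, let $|f|_x\in[0,\infty]$ be the absolute value of the residue
of $f$, or $\infty$ if $v_x(f)<0$. Give $V_K$ the coarsest topology making
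all the functions $|f|$ continuous. This space is unchanged by purely
inseparable extensions. For finitely generated $K$ it is the inverse limit
of the Berkovich spaces of the projective models of $K$. So it is compact
Hausdorff, connected, and of covering dimension at most $d$ (\cite{B},
3.2.6 and 3.4.8).

The point $x$ is determined by the valuation ring
$\OO_x=\{f:|f|_x\leq1\}$. Let $K_x$ be the henselization of $K$ at $\OO_x$.
Let $K'\subset K_x$ be finite over $K$, with induced point $x'$. Then
$V_{K'}\to V_K$ is a local homeomorphism at $x'$, and corresponding points
near $x'$ and $x$ have the same henselization. Indeed, $K'$ has a generator
whose minimal polynomial reduces to $X^{n-1}(X-1)$ at $x$, with $x'$
corresponding to the simple root. The reduction is the same at all nearby
points, and Hensel's lemma applies. Thus elements, classes and equations
over $K_x$ {\it spread out} to a neighbourhood of $x$.

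We call $\zeta$ {\it locally divisible} by $\alpha$ if it is divisible over
$K_\nu$ for all $\nu\in\Omega_K$. It is then divisible over every henselian
valued extension of $K$ whose valuation ring contains $k^\circ$ but not
$K$, and in particular over every $K_x$. For the induced valuation of $K$
has finite rank, and so has a coarsening in $\Omega_K$.

For the rest of this section:

\noindent$\bullet$ $F$ is a perfect function field of transcendence degree
one.

\noindent$\bullet$ Either $K=F$ and $d=1$, or $K=F(C)$ and $d=2$, where $C$
is a smooth projective geometrically integral curve over $F$.

Up to purely inseparable extensions, every function field with
$d\in\{1,2\}$ is of this form. A point $w\in V_F$ is {\it rigid} if $v_w$ is
nontrivial. The field $F_w$ is the henselization of $F$ at a rank one
valuation: at $v_w$ if $w$ is rigid, and at $|\cdot|_w$ otherwise. We write
$KF_w$ for the field $K\otimes_FF_w$.

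An open subset of $V_F$ is {\it standard} if its boundary is a finite set
of non-rigid points. For $f$ transcendental over $k$ and $0<\rho<\infty$,
the boundary of $\{|f|<\rho\}$ lies over the Gauss norm of radius $\rho$ on
$k(f)$. Hence the standard open sets form a basis.

\begin{prop}\label{descent}
There are sheaves $\HH^n_K$ on $V_F$ with stalks $H^n(KF_w)$, and exact
sequences
$$0\to H^1(V_F,\HH_K^{n-1})\to H^n(K)\to H^0(V_F,\HH^n_K)\to0,$$
where the last map is given on stalks by restriction.
\end{prop}

\begin{proof}
Let $\sh P$ be the direct limit of the sheaves $p_*(\Z/l)$, where
$p:V_{F'}\to V_F$ runs over the finite Galois extensions of $F$. By
compactness, $H^i(V_F,\sh P)=\varinjlim H^i(V_{F'},\Z/l)$. This is $\Z/l$
for $i=0$ and zero for $i\geq2$. It is also zero for $i=1$: a finite
topological covering of a projective Berkovich curve is a finite \'etale
analytic covering, hence is algebraic by GAGA.

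The absolute Galois group $\mathfrak g$ of $K$ acts on $\sh P$. Form the
complex of sheaves of continuous cochains, with terms
$\sh C^n=\varinjlim_N{\rm Maps}((\mathfrak g/N)^n,\sh P^N)$ for $N$ open
and normal. Each term is a filtered direct limit of finite sums of copies
of $\sh P$, so is acyclic, and the global sections compute $H^*(K)$. The
stalk $\sh P_w$ is induced from the absolute Galois group of $KF_w$. By
Shapiro's lemma, the cohomology sheaves $\HH^n_K$ of $\sh C^\bullet$ have
the stated stalks. As $\dim V_F\leq1$, the hypercohomology spectral
sequence reduces to the exact sequences above.
\end{proof}

Locally, the sections of $\HH^n_K$ are obtained by spreading out classes
over $KF_w$. So products and corestrictions can be formed stalk by stalk.

Let $\sh F$ be an abelian sheaf on $V_F$. A germ in $\sh F_w$ is
{\it localizable} if, for every neighbourhood $O$ of $w$, it is the germ of
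a global section with support in $O$. The localizable germs of $\HH^*_K$ at
$w$ form an ideal.

Let $L/K$ be finite separable, let $F'$ be the algebraic closure of $F$ in
$L$, and let $w'\in V_{F'}$ lie over $w$. The corestriction of a
localizable germ of $\HH^n_L$ at $w'$ is localizable at $w$. To see this,
corestrict a section with small support which avoids the other points over
$w$.

\begin{lemma}\label{acyclic}
If all germs of $\sh F$ at non-rigid points are localizable, then
$H^1(V_F,\sh F)=0$.
\end{lemma}

\begin{proof}
Given an $\sh F$-torsor, cover $V_F$ by finitely many standard open sets on
whose closures it has sections. Let $O$ be one of them, and suppose that we
have a section on a closed set $Z$. The closed sets $Z\setminus O$ and
$\overline O$ meet in finitely many non-rigid points. By hypothesis $\sh F$
has global sections with prescribed germs at these points. So we can modify
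the section on $\overline O$ to agree there with the given one, and glue to
get a section on $Z\cup\overline O$. Conclude by induction.
\end{proof}

\begin{lemma}\label{cutoff}
For $n\geq d$, every germ of $\HH^n_K$ at a non-rigid point $w$ is
localizable.
\end{lemma}

\begin{proof}
Let $O$ be a small standard neighbourhood of $w$, and let $e\in F_w^*$. By
weak approximation there is $e'\in F^*$ with $(e')=(e)$ at $w$ and $(e')=0$
at the boundary points of $O$. The section equal to $(e')$ on $O$ and to
zero elsewhere shows that $(e)$ is localizable. This settles the case
$d=1$. For $d=2$ it shows that the corestrictions appearing in
(\ref{rigidity}), with $E=F_w$, are localizable.

It remains to treat $(g)\cdot(h)$ for $g,h\in(KF_w)^*$. Replacing $F$ by a
finite extension inside $F_w$, we may assume $g,h\in K$. Choose $t\in F^*$
very small at $w$ and very large at the boundary points of $O$. We have
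$$(g+t)\cdot(h)=(g)\cdot(h)+(1+tg^{-1})\cdot(h)
=(t)\cdot(h)+(1+t^{-1}g)\cdot(h).$$
By (\ref{rigidity}), the germ of this class at $w$ is $(g)\cdot(h)$ plus a
localizable germ, and its germs at the boundary points are localizable.
Subtracting sections with small disjoint supports, we get a section with
germ $(g)\cdot(h)$ at $w$ and germ zero on the boundary of $O$. Replace it
by zero outside $O$.
\end{proof}

\begin{prop}\label{fibres}
a) A class of degree $>d$ which vanishes over every $KF_w$ is zero.

\noindent
b) Let $\alpha\in H^r(K)$ be a symbol and $\zeta\in H^{r+s}(K)$, with
$r\geq2$ and $s\geq d$. If $\zeta$ is divisible by $\alpha$ over every
$KF_w$, then it is divisible by $\alpha$.
\end{prop}

\begin{proof}
Part a) follows from (\ref{descent}), (\ref{acyclic}) and (\ref{cutoff}).

For b), let $\sh R\subset\HH^s_K$ be the annihilator of $\alpha$, and let
$w$ be non-rigid. By (\ref{norms}, a), $\sh R_w$ is generated by the
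corestrictions of classes $\gamma\in H^s(L')$, where $L'/KF_w$ is a finite
separable splitting field. Choose $L\subset L'$ finite over $K$, splitting
$\alpha$, with $LF_w=L'$. Then $\gamma$ is a germ of $\HH^s_L$ at a point
above $w$, and it is localizable by (\ref{cutoff}). Corestrictions of
sections of $\HH^s_L$ lie in $\sh R$. So the germs of $\sh R$ at $w$ are
localizable in $\sh R$, and $H^1(V_F,\sh R)=0$.

The local solutions of $\zeta=\alpha\cdot\beta$ form an $\sh R$-torsor,
which therefore has a global section. By (\ref{descent}) this section comes
from some $\beta\in H^s(K)$, and $\zeta-\alpha\cdot\beta=0$ by a).
\end{proof}

\begin{cor}\label{fibrewise}
Let $d=2$, let $\alpha\in H^r(K)$ be a symbol and $\zeta\in H^{r+s}(K)$,
with $r\geq2$ and $s\geq1$. If $\zeta$ is locally divisible by $\alpha$,
then it is divisible by $\alpha$ over every $KF_w$.
\end{cor}

\begin{proof}
Let $\hat E$ be the completion of $F_w$ for its rank one valuation, and
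regard $\hat E(C)$ as a function field of transcendence degree one over
$\hat E$. The valuation ring of each henselization $\hat E(C)_y$ contains
$k^\circ$ but not $F$, so $\zeta$ is divisible over $\hat E(C)_y$. Apply
(\ref{fibres}, b) with $d=1$ and base field $\hat E$, and then
(\ref{completion}).
\end{proof}

When $d=2$, a nontrivial valuation of $K$ which is trivial on $k$ is called
{\it divisorial} if its residue field is transcendental over $k$. It has
rank one, its value group satisfies $\Gamma/l\Gamma\simeq\Z/l$, and its
residue field is a function field of transcendence degree one.

\begin{cor}\label{vanishing}
A class $\eta$ of degree $>d$ which vanishes over $K_x$ for every
$x\in V_K$ is zero.
\end{cor}

\begin{proof}
For $d=1$ this is (\ref{fibres}, a). Let $d=2$. By (\ref{fibrewise}) with
$\alpha=0$ and by (\ref{fibres}, a), it is enough to show that $\eta$
vanishes over the henselization at each $\nu\in\Omega_K$. Unless $\nu$ is
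divisorial, this henselization is some $K_x$. If $\nu$ is divisorial with
residue field $F_1$, use (\ref{hens}) to write
$\eta=\eta_0+\eta_1\cdot(t)$, with $\eta_i\in H^*(F_1)$ of degree at least
two. Each $w\in V_{F_1}$, composed with $\nu$, gives a point $x$ of $V_K$,
and the residue field of $K_x$ for $\nu$ is $(F_1)_w$. So the $\eta_i$
vanish over every $(F_1)_w$, and they are zero by the case $d=1$.
\end{proof}

\section{Approximation on surfaces}

Throughout this section:

\noindent$\bullet$ $K$ is a function field of transcendence degree two, and
$\alpha=(a_1)\cdots(a_r)\in H^r(K)$ with $r\geq2$.

\noindent$\bullet$ $\Sigma$ is the set of $x\in V_K$ such that $K_x$ does
not split $\alpha$. By spreading out, it is closed.

\noindent$\bullet$ $G$ is the set of elements $(-1)^{ij}a_1^ia_2^jz^l$ with
$z\in K^*$, $0\leq i,j<l$ and $(i,j)\neq(0,0)$.

\noindent$\bullet$ $M=|l|^{-6l^2}$ and $\delta=|l|^2/(2M^3)$.

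\noindent$\bullet$ $\sh Q$ is the quotient of the constant sheaf $K^*$ on
$\Sigma$ with stalks $K^*/\{f:|f-1|_x<\delta\}$.

\noindent$\bullet$ A point $x$ {\it lies over} a valuation $v$ if $v$ is a
coarsening of $v_x$, possibly equal to it. It lies over at most one
divisorial valuation.

By Hensel's lemma, an element $g\in K_x$ with $|1-g|_x<|l|^2$ is an
$l^{\rm th}$ power. A field in which an element of $G$ is an $l^{\rm th}$
power splits $(a_1)\cdot(a_2)$. Hence
\begin{equation}\label{bound}
|(1-g)^{-1}|_x\leq|l|^{-2}\qquad\text{for all $g\in G$ and $x\in\Sigma$.}
\end{equation}
Note that $g^N\in G$ if $g\in G$ and $N\equiv1$ modulo $l$. If $v$ is
trivial or divisorial, then $G$ contains a unit at $v$, because $v(a_1)$
and $v(a_2)$ are linearly dependent modulo $l$. A germ $q_x\in\sh Q_x$ has
a well-defined absolute value $|q_x|_x$, and a well-defined value $v(q_x)$
whenever $x$ lies over $v$.

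\begin{lemma}\label{peak}
Let $x\in\Sigma$, let $Z\subset\Sigma$ be a closed set not containing $x$,
and let $h$ be a section of $\sh Q$ on $Z$. Assume that $v(h_y)=0$ whenever
$x$ and $y\in Z$ lie over the same divisorial valuation $v$. Then there is
$\theta\in K^*$, bounded on $\Sigma$, such that $|\theta-1|_x<\delta$, and
$|\theta|<1$ and $|\theta h|<1$ on $Z$.
\end{lemma}

\begin{proof}
Let $y\in Z$, and represent $h_y$ by an element of $K^*$. The proper
coarsenings of $\OO_x$ and of $\OO_y$ contain $k$, so neither of these
rings contains the other. Their finest common coarsening $v$ is therefore
trivial on $k$, and they induce independent valuations on its residue
field. This field is then not algebraic over $k$, so $v$ is trivial or
divisorial. In particular $h_y$ is a unit at $v$.

Take $g_0\in G$ which is a unit at $v$. By the approximation theorem in the
residue field, there is a unit $z$ at $v$ such that $g=g_0z^l$ satisfies
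$$|g|_x<\delta,\qquad|g|_y>2,\qquad|g/h_y|_y>1.$$
The last two inequalities hold on a neighbourhood of $y$ in $Z$. Finitely
many such neighbourhoods, given by $g_1,\dots,g_m$, cover $Z$. Put
$\theta=\prod(1-g_i^N)^{-1}$ with $N\equiv1$ modulo $l$. Then
$|\theta-1|_x<\delta$. By (\ref{bound}), $\theta$ is bounded on $\Sigma$,
and on $Z$ both $|\theta|$ and $|\theta h|$ are at most $|l|^{-2m}2^{1-N}$.
Take $N$ large.
\end{proof}

In the next lemma it is essential that $M$ does not depend on the data.

\begin{lemma}\label{urysohn}
Let $Z_0,Z_1\subset\Sigma$ be disjoint closed sets, and let $\epsilon>0$.
There is $\theta\in K$ with $|\theta|\leq M$ on $\Sigma$,
$|1-\theta|<\epsilon$ on $Z_0$ and $|\theta|<\epsilon$ on $Z_1$.
\end{lemma}

\begin{proof}
We may assume that $Z_1$ is not empty. For $x\in Z_1$, choose $g\in G$ with
$|g|_x>1$ which is a unit at the divisorial valuation under $x$, if there
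is one. Apply (\ref{peak}) to $x$, $Z_0$ and $h=g$, and multiply $g$ by the
$l^{\rm th}$ power of the resulting function. By compactness we obtain
$g_1,\dots,g_m\in G$ such that $\max|g_i|<1$ on $Z_0$ and $\max|g_i|>1$ on
$Z_1$. For large $N_0\equiv1$ modulo $l$, it follows from (\ref{bound})
that $t=\prod(1-g_i^{N_0})-1$ satisfies $|t|<1$ on $Z_0$ and $|t|>1$ on
$Z_1$.

We now reduce the number of the $g_i$. They fall into fewer than $l^2$
families of the form $cz_1^l,\dots,cz_n^l$ with $c\in G$. The graded
$k$-algebra $k[z_1T,\dots,z_nT]\subset K[T]$ has dimension at most three.
By Noether normalization it is integral over a subalgebra generated by at
most three nonzero linear forms $z_j'T$. Then
$\min v(z'_j)=\min v(z_i)$ for every valuation $v$ trivial on $k$.
Replacing each family by the $c(z'_j)^l$, we get at most $3l^2$ elements
$g'_j\in G$ such that $\max|g'_j|$ is finite on $Z_0$ and nonzero on $Z_1$.
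By compactness it is bounded above on $Z_0$ and bounded away from zero on
$Z_1$. So $\theta=\prod(1-g'_jt^{lN})^{-1}$ has the required properties for
large $N$.
\end{proof}

\begin{prop}\label{approx}
Let $q$ be a section of $\sh Q$ on $\Sigma$. Assume that $v(q_x)=v(q_y)$
whenever $x,y\in\Sigma$ lie over the same divisorial valuation $v$. Then
there is $f\in K^*$ such that $|f/q_x-1|_x<|l|^2$ for all $x\in\Sigma$ and
all representatives of $q_x$.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not empty. Let $x\in\Sigma$, and let
$f_0\in K^*$ represent $q$ on an open neighbourhood $O$ of $x$. Apply
(\ref{peak}) to $Z=\Sigma\setminus O$ and $h=f_0/q$. Then $\theta f_0$
represents $q$ near $x$, and $|\theta f_0/q|$ is bounded on all of
$\Sigma$.

So there are a finite open cover $O_1,\dots,O_m$ of $\Sigma$, functions
$f_j\in K^*$ representing $q$ on $O_j$, and a constant $B\geq1$ with
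$|f_j/q|\leq B$ on $\Sigma$. As $\dim\Sigma\leq2$, we may assume that no
point lies in more than three of the $O_j$. Choose closed sets
$Z_j\subset O_j$ covering $\Sigma$. Let $\theta_j$ be given by
(\ref{urysohn}) for the sets $Z_j$ and $\Sigma\setminus O_j$, with
$\epsilon=\delta/B$. Put
$$\psi_j=\theta_j\prod_{i<j}(1-\theta_i),\qquad f=\sum_j\psi_jf_j.$$
Then
$$f/q_x-1=\sum_j\psi_j\,(f_j/q_x-1)-\prod_j(1-\theta_j).$$
We have $|1-\theta_i|\leq M$ everywhere, and $|1-\theta_i|=1$ outside
$O_i$. So at $x$ the $j^{\rm th}$ term of the sum has absolute value at
most $M^3\delta$ if $x\in O_j$, and at most $M^3\epsilon B=M^3\delta$
otherwise. The product has absolute value at most $M^2\epsilon$, since $x$
lies in some $Z_j$. All these bounds are less than $|l|^2$.
\end{proof}

\section{A local-global principle}

\begin{proof}[Proof of Theorem \ref{int-main}]
\mbox{}

\noindent
{\it Step 1: Reduction to a surface and $s=1$.}

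We may adjoin $\mu_l$ to $k$ and make purely inseparable extensions of $K$.
So we assume that $K=F$ or $K=F(C)$, as in Section 4. The class $\zeta$ is
divisible by $\alpha$ over every $KF_w$. This is immediate for $d=1$, and
it is (\ref{fibrewise}) for $d=2$. If $s\geq d$, we conclude by
(\ref{fibres}, b). From now on $K=F(C)$ and $s=1$, and we use the notation
of Sections 3 and 5.

\medskip\noindent
{\it Step 2: A torsor of normalized solutions.}

The closed points of $C$ define valuations in $\Omega_K$. Hence at each
good point $c$ we have $\partial_c(\zeta)=m_c\,\alpha(c)$ for an integer
$m_c$. Take $m_c=0$ if $\zeta$ is unramified at $c$ or if $c$ is not good,
and put $\Delta=\sum m_c\,c$. For an algebraic extension $E$ of $F$, let
\begin{align*}
T(E)&=\{f\in E(C)^*:\ \alpha\cdot(f)=\zeta,\ \ \dv(f)-\Delta_E
\text{ is split}\},\\
U(E)&=\{n\in E(C)^*:\ \alpha\cdot(n)=0,\ \ \dv(n)\text{ is split}\}.
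\end{align*}
These sets are functorial in $E$ and commute with direct limits. By Step 1
and (\ref{normalize}), $T(F_w)$ is nonempty for every $w$. So it is a coset
of $U(F_w)$.

Let $\pi:\Sigma\to V_F$ be the restriction map, with fibres $\Sigma_w$. As
$\pi$ is proper, $(\pi_*\sh Q)_w=H^0(\Sigma_w,\sh Q)$. For $x\in\Sigma_w$
we have $KF_w\subset K_x$. Moreover
$$\sh Q_x=K_x^*/\{f:|f-1|_x<\delta\}.$$
Indeed $v_x$ has the same value group on $K$ and on $K_x$, and its residue
field on $K$ is dense in its residue field on $K_x$. So an element of
$(KF_w)^*$ spreads out to a section of $\pi_*\sh Q$ near $w$. The images of
$T(F_w)$ and $U(F_w)$ are therefore the stalks of subsheaves $\sh T$ and
$\sh U$ of $\pi_*\sh Q$, and $\sh T$ is a torsor under $\sh U$.

\medskip\noindent
{\it Step 3: The torsor $\sh T$ has a global section.}

By (\ref{acyclic}) it is enough to show that the germs of $\sh U$ at a
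non-rigid point $w$ are localizable. It suffices to treat the image of a
norm $n=N(y)$ as in (\ref{generators}), with $E=F_w$. A finite extension of
$F$ inside $F_w$ does not change the situation near $w$. So we may assume
that $N$ is the norm of an extension $L=K(y)$ of $K$ which splits $\alpha$,
and that $\dv(y)$ lies over split points of $C$. For $t\in F$ put
$$n_t=N\Big(\frac{y+t}{1+t}\Big).$$
By (\ref{moving}, a), $n_t\in U(F)$ for all but finitely many $t$. With
$e=[L:K]$, we have
$$\frac{n_t}{n}=\frac{N(1+ty^{-1})}{(1+t)^e},\qquad
n_t=\frac{N(1+t^{-1}y)}{(1+t^{-1})^e}.$$
The numerators are polynomials in $t$ and in $t^{-1}$ respectively, with
constant term $1$. Their coefficients lie in $K$ and are regular at all
non-split points of $C$.

Let $w'$ be any non-rigid point and let $x\in\Sigma_{w'}$. Then $v_x$ is
trivial on $F$. So it is trivial, or it is given by a closed point of $C$,
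which is non-split because $K_x$ does not split $\alpha$. The coefficients
above are thus finite on the compact set $\Sigma_{w'}$, and hence bounded
there.

Let $O$ be a small standard neighbourhood of $w$. Choose $t\in F$, outside
the finite exceptional set, very small at $w$ and very large at the
boundary points $w'$ of $O$. Then $|n_t/n-1|<\delta$ on $\Sigma_w$, and
$|n_t-1|<\delta$ on each $\Sigma_{w'}$. So we obtain a section of $\sh U$
by taking $n_t$ on $O$ and $1$ elsewhere, and its germ at $w$ is that of
$n$.

\medskip\noindent
{\it Step 4: Construction of the function.}

Let $q\in H^0(\Sigma,\sh Q)$ be a global section of $\sh T$. On each fibre
$\Sigma_w$ it is represented by some $f_w\in T(F_w)$. We check the
hypothesis of (\ref{approx}). Let $v$ be divisorial, let $x\in\Sigma$ lie
over $v$, and put $w=\pi(x)$.

Suppose that $v$ is trivial on $F$, so that it is given by a point
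$c\in C$. The extension of $v$ to $K_x$ is henselian, and it induces a
point $c'$ of $C_{F_w}$ above $c$. This point is non-split because
$x\in\Sigma$. Hence $v(q_x)=v_{c'}(f_w)=m_c$, which does not depend on $x$.

Suppose that $v$ is nontrivial on $F$. Then $w$ is the rigid point defined
by $v$, and the embedding of $KF_w$ in $K_x$ factors through its canonical
embedding in the henselization of $K$ at $v$. So $v(q_x)$ is the value of
$f_w$ in this henselization, which again does not depend on $x$.

Let $f\in K^*$ be given by (\ref{approx}). For $x\in\Sigma_w$ the quotient
$f/f_w$ is an $l^{\rm th}$ power in $K_x$, so $\zeta=\alpha\cdot(f)$ over
$K_x$. For $x\notin\Sigma$, both $\alpha$ and its multiple $\zeta$ vanish
over $K_x$. The class $\zeta-\alpha\cdot(f)$ has degree at least three, so
it is zero by (\ref{vanishing}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{int-discrete}]
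Write $\zeta$ as a sum of symbols, and choose a projective model of $K$
over $k^\circ$. By Gabber's theorem (see \cite{T}, Theorem 1.2.5), this
model has a regular projective alteration $\sh X$ of degree prime to $l$ on
which the entries of $\alpha$ and of these symbols are units outside a
strict normal crossings divisor. The hypothesis passes to the function
field of $\sh X$ and the conclusion descends from it. So we assume that
this field is $K$. By (\ref{int-main}), it is enough to prove divisibility
over $K_\nu$ for each $\nu\in\Omega_K$.

Let $P$ be the centre of $\nu$ on $\sh X$, and let $R$ be the henselization
of $\OO_{\sh X,P}$. Then $\Frac(R)\subset K_\nu$. Choose regular parameters
$t_1,\dots,t_c$ at $P$, with $c\geq1$, such that each of our entries is a
unit times a monomial in the $t_i^{\pm1}$. Let $K'$ be the henselization of
$\Frac(R)$ at the rank $c$ valuation given by the chain
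$(t_1)\subset(t_1,t_2)\subset\cdots$. It contains the henselization of $K$
at the discrete valuation of $t_1$, so $\zeta=\alpha\cdot\beta$ in
$H^*(K')$.

The ring $R$ and its residue field have the same \'etale cohomology. Hence
(\ref{hens}) gives a ring homomorphism $H^*(K')\to H^*(\Frac(R))$ which
sends $(t_i)$ to $(t_i)$, and $(u)$ to $(u)$ for $u\in R^*$. It sends
$\alpha$ to $\alpha$ and $\zeta$ to $\zeta$. So $\zeta$ is divisible by
$\alpha$ over $\Frac(R)$, and hence over $K_\nu$.
\end{proof}

\section{Two counterexamples}

In both examples $k$ is discretely valued, with maximal ideal
$\mathfrak m$ and residue characteristic other than $l$. Every discrete
valuation $\nu$ of $K$ then lies in $\Omega_K$. Indeed, $\nu$ vanishes on
the $l$-divisible group $1+\mathfrak m$. So it is nonnegative on
$\mathfrak m$, and hence on $k^\circ$. The examples therefore apply to both
theorems.

\begin{prop}\label{threefold}
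Let $k$ be a $p$-adic field containing $\mu_l$, with $l\neq p$. There are a
threefold over $k$, with function field $K$, and a class $\zeta\in H^3(K)$
which vanishes over $K_\nu$ for all $\nu\in\Omega_K$ and is divisible by no
symbol in $H^2(k)$.
\end{prop}

\begin{proof}
Take Tate curves $E_i=\Gm/q_i^{\Z}$ over $k$, for $i=1,2,3$, whose
invariants $j_i$ are algebraically independent over $\Q$. Let
$\chi_i\in H^1_{\text{\'et}}(E_i,\Z/l)$ be the class of the covering
$\Gm/q_i^{l\Z}\to E_i$. Put $X=E_1\times E_2\times E_3$, $K=k(X)$ and
$\zeta=\chi_1\chi_2\chi_3$.

By Tate's uniformization, $\chi_i$ vanishes at every point of $E_i$ with
values in a complete valued extension of $k$. So $\zeta$ vanishes over
$K_\nu$ if $\nu$ is nontrivial on $k$. Otherwise $\nu$ has a centre
$P\in X$ of dimension at most two, and it is enough to show that
$\zeta(P)\in H^3(k(P))$ is zero. This is clear if $P$ is closed. If not,
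let $x\in V_{k(P)}$. Then $\chi_i(P)$ is unramified at $v_x$, and it
vanishes over the completed residue field of $v_x$, hence over $k(P)_x$.
So $\zeta(P)=0$ by (\ref{vanishing}).

It remains to see that $\zeta\neq0$ over $\bar k(X)$. We use Gabber's
monodromy argument (\cite{Ga}). Each $E_{i,\bar k}$ is defined over
$\overline\Q(j_i)$. Since the modular curve $Y_0(l)$ is geometrically
irreducible, the automorphisms of $\bar k$ over $\overline\Q(j_1,j_2,j_3)$
act transitively on the triples of lines in the three spaces
$H^1_{\text{\'et}}(E_{i,\bar k},\Z/l)$. So we may replace $\chi_i$ by the
class of the covering $\Gm/(q_i^{1/l})^{\Z}\to E_i$ given by
$t\mapsto t^l$. At the image of the Gauss point of $\Gm^3$ the product
becomes $(t_1)\cdot(t_2)\cdot(t_3)$, which is nonzero over the residue
field $\overline{\mathbb F}_p(t_1,t_2,t_3)$.
\end{proof}

The second example uses a loop in the reduction of a curve, as do the
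counterexamples for tori in (\cite{CTPS}).

\begin{prop}\label{nonsymbol}
For every prime $l$ there are a field $\kappa$ of characteristic other than
$l$, a curve over $\kappa((q))$ with function field $K$, and classes
$\alpha\in H^2(K)$ and $\zeta\in H^3(K)$ such that $\zeta$ is locally
divisible by $\alpha$ but not divisible by $\alpha$.
\end{prop}

\begin{proof}
Given $\alpha\in H^2(\kappa)$ and an extension $E/\kappa$, let
$R(E)\subset H^1(E)$ be the annihilator of $\alpha$. Let $S(E)$ be the
subgroup generated by norms from finite splitting fields, and put
$A(E)=R(E)/S(E)$. There exist $\kappa$ and $\alpha$ with $A(\kappa)\neq0$
(\cite{Me}, \S2 for $l$ odd; \cite{KLST}, p.~283 for $l=2$; see also
\cite{HuW}, \S1). In particular $\alpha\neq0$. By corestriction we may
assume $\mu_l\subset\kappa$.

Let $E$ be henselian for a valuation trivial on $\kappa$, and assume that
its residue field $\overline E$ does not split $\alpha$. Then
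$R(E)=R(\overline E)$ by (\ref{hens}). Also $S(E)=S(\overline E)$, since
the maximal unramified subextension of a splitting field is again a
splitting field, and has degree divisible by $l$. So
$A(E)=A(\overline E)$.

The map $A(\kappa)\to A(\kappa(t))$ is bijective as well. It is injective
by the case $E=\kappa((t))$. If $(f)\in R(\kappa(t))$, then taking residues
shows that every monic irreducible factor of $f$ with exponent prime to $l$
defines a splitting field of $\alpha$. Such a factor lies in
$S(\kappa(t))$, so the class of $f$ in $A(\kappa(t))$ is that of a
constant.

Let $K$ be the function field of the Tate curve $\Gm/q^{\Z}$ over
$\kappa((q))$. The Gauss norms of all radii on $\Gm$ map onto a circle
$\Theta\subset V_K$. For $w\in\Theta$ the residue field of $K_w$ is
$\kappa$ or $\kappa(t)$, so $A(K_w)=A(\kappa)$. Hence the annihilator
$\sh R\subset\HH^1_K$ of $\alpha$ surjects onto the constant sheaf
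$A(\kappa)$ on $\Theta$. As $\dim V_K=1$, the group $H^1(V_K,\sh R)$
surjects onto $H^1(\Theta,A(\kappa))\neq0$. But $H^1(V_K,\HH^1_K)=0$ by
(\ref{acyclic}) and (\ref{cutoff}). So some global section of
$\alpha\cdot\HH^1_K\subset\HH^3_K$ does not come from a global section of
$\HH^1_K$. By (\ref{descent}) it lifts to a class $\zeta\in H^3(K)$, which
has the required properties.
\end{proof}

\begin{thebibliography}{KLST}

\bibitem[ADF]{ADF} S. Anscombe, P. Dittmann and A. Fehm, {\it Approximation
theorems for spaces of localities}, Math. Z. 296 (2020).

\bibitem[B]{B} V. G. Berkovich, {\it Spectral theory and analytic geometry
over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[CTPS]{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh,
{\it Lois de r\'eciprocit\'e sup\'erieures et points rationnels}, Trans.
Amer. Math. Soc. 368 (2016).

\bibitem[Ga]{Ga} O. Gabber, appendix to J.-L. Colliot-Th\'el\`ene,
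{\it Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees},
Enseign. Math. 48 (2002).

\bibitem[Go]{Go} S. Gosavi, {\it Galois cohomology of function fields of
curves over non-archimedean local fields}, arXiv:2105.08172.

\bibitem[HW]{HW} C. Haesemeyer and C. Weibel, {\it Norm varieties and the
chain lemma (after Markus Rost)}, Abel Symp. 4, Springer, 2009.

\bibitem[HHK]{HHK} D. Harbater, J. Hartmann and D. Krashen,
{\it Local-global principles for Galois cohomology}, Comment. Math. Helv.
89 (2014).

\bibitem[HuW]{HuW} Y. Hu and Z. Wu, {\it On the Rost divisibility of
henselian discrete valuation fields of cohomological dimension 3},
arXiv:1904.03635.

\bibitem[KLST]{KLST} M.-A. Knus, T. Y. Lam, D. B. Shapiro and J.-P. Tignol,
{\it Discriminants of involutions on biquaternion algebras}, Proc. Sympos.
Pure Math. 58, Part 2 (1995).

\bibitem[Meh]{Meh} V. Mehmeti, {\it Patching over Berkovich curves and
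quadratic forms}, Compos. Math. 155 (2019).

\bibitem[Me]{Me} A. S. Merkurjev, {\it $K$-theory of simple algebras and
algebraic groups}, Proc. Sympos. Pure Math. 58, Part 1 (1995).

\bibitem[MS]{MS} A. Merkurjev and A. Suslin, {\it Motivic cohomology of the
simplicial motive of a Rost variety}, J. Pure Appl. Algebra 214 (2010).

\bibitem[OVV]{OVV} D. Orlov, A. Vishik and V. Voevodsky, {\it An exact
sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math.
165 (2007).

\bibitem[PS]{PS} R. Parimala and V. Suresh, {\it Degree three cohomology of
function fields of surfaces}, arXiv:1012.5367.

\bibitem[Pi]{Pi} A. Pirutka, {\it On a local-global principle for $H^3$ of
function fields of surfaces over a finite field}, arXiv:1308.3458.

\bibitem[Su]{Su} V. Suresh, {\it Third Galois cohomology group of function
fields of curves over number fields}, arXiv:1706.03089.

\bibitem[SJ]{SJ} A. Suslin and S. Joukhovitski, {\it Norm varieties},
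J. Pure Appl. Algebra 206 (2006).

\bibitem[T]{T} M. Temkin, {\it Tame distillation and desingularization by
$p$-alterations}, Ann. of Math. 186 (2017).

\bibitem[V]{V} V. Voevodsky, {\it On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem[WZ]{WZ} C. Weibel and I. Zakharevich, {\it Principal ideals in
mod-$\ell$ Milnor $K$-theory}, J. Homotopy Relat. Struct. 12 (2017).

\end{thebibliography}

\end{document}
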